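# A direct proof of the Helffer–Nourrigat conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Androulidakis, Mohsen and Yuncken proved that a polynomial in weighted Hörmander vector fields is maximally hypoelliptic exactly when its principal symbol is injective on the Helffer–Nourrigat cone. We give a short proof of their theorem, for arbitrary weights, manifolds and real Sobolev exponents. It uses neither a pseudodifferential calculus nor groupoids, and it does not assume the solution of Rockland's conjecture. The parametrix is replaced by an approximate division at a single scale.

## Introduction

An elliptic operator of order $k$ gains $k$ Sobolev derivatives, and this property characterises ellipticity. Hörmander's sums of squares [Hör67] need not be elliptic. They still gain as many derivatives as their order, provided that derivatives are counted along the given vector fields [RS76]. In 1979, Helffer and Nourrigat [HN79b] conjectured a representation-theoretic test for this behaviour, valid for any polynomial in the vector fields. They proved its necessity, and its sufficiency in several cases [HN85]. Androulidakis, Mohsen and Yuncken [AMY22] settled the conjecture. We give a simpler proof of their theorem, which we now state.

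Let $X_1,\dots,X_m$ be real vector fields on a manifold $M$ satisfying Hörmander's bracket condition, with integer weights $v_1,\dots,v_m\ge1$. For a word $\alpha=(i_1,\dots,i_l)$, put $X^\alpha=X_{i_1}\cdots X_{i_l}$ and $|\alpha|=v_{i_1}+\dots+v_{i_l}$. A differential operator has *order at most $k$* if locally
$$D=\sum_{|\alpha|\le k}c_\alpha X^\alpha,\qquad c_\alpha\in C^\infty .$$
Let $q=\operatorname{lcm}(v_i)$. For $s\in\{0,q,2q,\dots\}$, set
$$\tilde H^s(M)=\{u: X^\alpha u\in L^2_{loc}\text{ whenever }|\alpha|\le s\}.$$
The other spaces $\tilde H^s(M)$ are obtained by complex interpolation and duality, performed locally if $M$ is not compact. (The introduction of [AMY22] prints gcd here. A common multiple is needed: for the weights $2$ and $3$, the formula would otherwise give $\tilde H^1=\tilde H^0$.)

**Principal symbol.** Choose $N\ge\max v_i$ such that the brackets of weight at most $N$ span $TM$ near the point under consideration. Let $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_N$ be the free Lie algebra on generators $\tilde X_i$ of degree $v_i$, modulo the degrees above $N$. Denote its simply connected group by $G$ and its dilations by $\delta_t$. Let $\natural$ be the linear map sending each bracket of the $\tilde X_i$ of degree at most $N$ to the same bracket of the $X_i$. Put
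$$\natural_t=\natural\circ\delta_t,\qquad \natural_{t,y}:\mathfrak g\to T_yM,\quad \natural_{t,y}(a)=\natural_t(a)(y).$$
The **Helffer–Nourrigat cone** at $x$ is
$$\mathcal T^*_x=\Big\{\lim_n\eta_n\circ\natural_{t_n,y_n}\ :\ t_n\to0^+,\ y_n\to x,\ \eta_n\in T^*_{y_n}M\Big\}\subseteq\mathfrak g^*.$$
The orbit method turns it into a set of irreducible unitary representations of $G$. One gets the same representations after enlarging $N$, or after passing to the osculating quotient of $\mathfrak g$ used in [AMY22]. For $D$ as above, the principal symbol is
$$\sigma(D,x,\pi)=d\pi(P_x),\qquad P_x=\sum_{|\alpha|=k}c_\alpha(x)\tilde X^\alpha\in U(\mathfrak g).$$

**Main theorem.**

**Theorem A** ([AMY22]). *For an operator $D$ of order at most $k$, conditions (a) and (b) are equivalent.*

* *(a) For all $x\in M$ and all nontrivial $\pi\in\mathcal T_x^*$, the symbol $\sigma(D,x,\pi)$ is injective on smooth vectors.*
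* *(b) For every (equivalently, for some) $s\in\mathbb R$, each distribution $u$ with $Du\in\tilde H^s(M)$ belongs to $\tilde H^{s+k}(M)$.*

*When $M$ is compact, they are also equivalent to (c).*

* *(c) For every (equivalently, for some) $s\in\mathbb R$, the map $D:\tilde H^{s+k}(M)\to\tilde H^s(M)$ has a left inverse modulo compact operators.*

The argument also gives the two companion results of [AMY22].

**Theorem B.** *For $\pi\in\mathcal T^*_x$, the symbol $\sigma(D,x,\pi)$ is independent of the presentation of $D$. The set of points $x$ at which (a) holds is open.*

**Method and earlier work.** The proof in [AMY22], surveyed in [Deb25], constructs a pseudodifferential calculus from the $C^*$-algebra of a singular foliation. It relies on Mohsen's blow-up theorem [Moh21], on inversion theorems for singular kernels on groups [Gło91, CGGP92], and on a theorem of Hebisch [Heb98]. Mohsen [Moh26] has since proved an abstract theorem, for calculi whose $C^*$-algebra is of type I, from which Theorem A follows once the calculus is available.

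We use none of these results. We average the flows of the vector fields against test functions on $G$, and proceed in three steps.

1. If $P_x$ is injective on *distribution* vectors, a Tauberian lemma approximately divides one Littlewood–Paley function by $P_x$. Summing over scales gives a regularity theorem.
2. That theorem also holds inside a representation. By induction, it shows that injectivity on smooth vectors implies injectivity on distribution vectors.
3. Schur's test shows that only representations in the cone occur at small scales on $M$.

The calculus of [AMY22], which has other applications, is not recovered.

Several ideas are borrowed. The averaging operators and the lifting of vector fields come from [RS76] and [AMY22]. Induction on the last nonzero layer of a representation goes back to [HN79a]. The Tauberian lemma is an instance of the local-global principle of [Pie06, KL12], and the fact on left ideals behind it is also the starting point of [Moh26]. The statements of Section 3 are due in substance to Helffer–Nourrigat [HN85] and Mohsen [Moh21, Moh22]. We prove them directly, using Hulanicki's spectral radius argument [Hul72] and a period bound in the style of Yorke [Yor69]. Step 1 of Theorem 2.2 is a form of Coifman's trick [DJS85]. The contribution here is the combination of Lemma 2.1, Theorem 2.2 and Proposition 2.3, which replaces the calculus.

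**Structure of the paper.**

* Section 1 introduces the averaging operators and a dyadic decomposition.
* Section 2 proves the Tauberian lemma and the regularity theorem.
* Section 3 relates the averaging operators to the cone.
* Section 4 deduces Theorems A and B.
* Appendix A proves two lemmas on flows. It depends on nothing in Section 2.

**Conventions.** We identify $G$ with $\mathfrak g$ by the exponential map, and put $d\pi(b)=\frac d{ds}\big|_{0}\pi(\exp sb)$. Since $\mathcal T_x^*=-\mathcal T_x^*$, sign conventions do not affect the theorems. The Hilbert space, smooth vectors and distribution vectors of $\pi$ are denoted by $L^2\pi$, $C^\infty(\pi)$ and $C^{-\infty}(\pi)$.

For $b\in\mathfrak g$, the right and left invariant vector fields are $b^R$ and $b^L$. For $P\in U(\mathfrak g)$ and $f\in C_c^\infty(G)$, the convolutions $Pf$ and $fP$ satisfy $\pi(Pf)=d\pi(P)\pi(f)$ and $\pi(fP)=\pi(f)d\pi(P)$. In particular $bf=-b^Rf$. The Dirac mass at the identity is written $1$.

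For $\Gamma\subseteq\hat G$, put $\|f\|_\Gamma=\sup_{\pi\in\Gamma}\|\pi(f)\|$. By the definition of the topology of $\hat G$, this is an order-preserving bijection, with order-preserving inverse, from closed subsets of $\hat G$ to $C^*$-seminorms on $C_c^\infty(G)$ dominated by the $L^1$ norm.

Apart from standard analysis and Lie theory, we quote four classical facts.

* **(F1)** [Kir62, Bro73] Kirillov's map $\xi\mapsto\pi_\xi$ induces a homeomorphism $\mathfrak g^*/G\to\hat G$. It commutes with pullback by surjective homomorphisms.
* **(F2)** [CGG87] For a subalgebra $\mathfrak h$ and $H=\exp\mathfrak h$, the representation $\lambda_H$ on $L^2(H\backslash G)$ is quasi-equivalent to $\int^\oplus_{\mathfrak h^\perp}\pi_\xi\,d\xi$. As $\|\pi_\xi(f)\|$ is lower semicontinuous in $\xi$, this gives $\|\lambda_H(f)\|=\sup_{\xi\in\mathfrak h^\perp}\|\pi_\xi(f)\|$.
* **(F3)** [Dix77, 2.9.5] If $\mathfrak L$ is a closed left ideal of a $C^*$-algebra and $y\notin\mathfrak L$, some vector in some irreducible representation is killed by $\mathfrak L$ but not by $y$.
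* **(F4)** [BHV08, F.1.4, F.4.4] Suppose $\pi$ is irreducible and $\|\pi(f)\|\le\|\lambda(f)\|$ for all $f$. Then each function $\langle\pi(\cdot)\zeta,\zeta\rangle$ is a locally uniform limit of functions $\langle\lambda(\cdot)w,w\rangle$.

## 1. Averaging operators

Until Section 4.3, the manifold $M$ is compact and $N$ is the same at all points. This section has three parts.

* Section 1.1 compares flows on $M$ with the group law of $G$.
* Section 1.2 defines the averaging operators and their limit set.
* Section 1.3 proves the dyadic estimates.

### 1.1 Flows

Let $\theta_t(a,y)$ be the time one flow of $\natural_t(a)$ starting from $y$. We write $O(t^{N+1})$ for $t^{N+1}$ times a vector field depending smoothly on all parameters, up to $t=0$. The definition of $\natural$ gives
$$[\natural_t a,\natural_t c]=\natural_t[a,c]+O(t^{N+1}).\tag{1.1}$$
The following lemma is proved in Appendix A.1.

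**Lemma 1.1.**

* *(a) The map $\natural_{t,y}$ has a right inverse $t^{-N}\gamma_{t,y}$, with $\gamma$ smooth on $[0,1]\times M$.*
* *(b) $\theta_t(a,\cdot)^*\natural_t(c)=\natural_t(e^{\operatorname{ad}a}c)+O(t^{N+1})$.*
* *(c) On any bounded open subset of $\mathfrak g$, for small $t$, there are vector fields $b^R_{t,y}$ and $b^L_{t,y}$ with*
$$d_a\theta_t(b^R_{t,y})=d_y\theta_t(\natural_{t,y}b),\qquad d_a\theta_t(b^L_{t,y})=\natural_t(b)(\theta_t(a,y)).$$
*They are linear in $b\in\mathfrak g$ and smooth in $(t,a,y)$ up to $t=0$, where they equal $b^R$ and $b^L$.*

### 1.2 The limit set

In the rest of Section 1 and in Section 2, we treat two settings at once.

**(M)** Here $\mathcal H=L^2M$ and $\mathcal H^\infty=C^\infty(M)$, and a point $x\in M$ is fixed. We choose a smooth positive density and identify functions with half-densities. A vector field $Y$ acts by the skew-symmetric Lie derivative $L_Y=Y+\frac12\operatorname{div}Y$, and we put $L(a)=L_{\natural a}$. From now on $X^\alpha$ is formed with the $L_{X_i}$. This changes neither the orders, nor $P_x$, nor the Sobolev spaces.

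**(R)** Here $\mathcal H=L^2\pi$ and $\mathcal H^\infty=C^\infty(\pi)$ for some $\pi\in\hat G$. We put $L(a)=d\pi(a)$ and $X^\alpha=d\pi(\tilde X^\alpha)$. The coefficients $c_\alpha$ are constants. Support conditions are void, and the indicator functions $1_U$ below are read as $1$.

In both settings, let $\mathcal D^k$ be the space of operators $\sum_{|\alpha|\le k}c_\alpha X^\alpha$. It is stable under adjoints, and $\mathcal D^k\mathcal D^l\subseteq\mathcal D^{k+l}$. The seminorms $\|X^\alpha u\|$ define the topology of $\mathcal H^\infty$; in (M), this follows from Hörmander's condition and Sobolev embedding. The antidual of $\mathcal H^\infty$ is denoted by $\mathcal H^{-\infty}$.

For $f\in C_c^\infty(G)$, or more generally a compactly supported measure, define
$$A_t(f)=\int_{\mathfrak g}f(a)\,e^{L(\delta_ta)}\,da .$$
This operator preserves $\mathcal H^\infty$. It satisfies $\|A_t(f)\|\le\|f\|_{L^1}$ and $A_t(f)^*=A_t(f^*)$.

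For a bounded family of operators $T_t$, put
$$\|T_t\|_{\lim}=\inf_U\ \limsup_{t\to0}\|1_UT_t\|,$$
where $U$ runs over the neighbourhoods of $x$. In (M), we only use families whose kernels are supported within distance $O(t)$ of the diagonal. For these, $1_UT_t=1_UT_t1_{U'}$ when $\overline U\subseteq U'$ and $t$ is small. We may therefore replace $1_UT_t$ by $1_UT_t1_U$ in the definition, and $\|\cdot\|_{\lim}$ is a $C^*$-seminorm. Write $T_t\approx T'_t$ if $\|T_t-T_t'\|_{\lim}=0$.

**Proposition 1.2.** *Let $f,g\in C_c^\infty(G)$ and $D\in\mathcal D^k$. As $t\to0$,*

* *(a) $\|DA_t(f)\|=O(t^{-k})$;*
* *(b) $t^kDA_t(f)\approx A_t(P_xf)$ and $t^kA_t(f)D\approx A_t(fP_x)$;*
* *(c) $A_t(f)A_t(g)\approx A_t(f*g)$.*

*Proof.* In (R) we have $A_t=\pi\circ\delta_t$, and everything follows from homogeneity.

In (M), let $F(t,a,y)$ be smooth up to $t=0$ and compactly supported in $a$. Put
$$\operatorname{Op}_t(F)u(y)=\int F(t,a,y)\,u(\theta_t(a,y))\,da .$$
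Minkowski's inequality gives $\|1_U\operatorname{Op}_t(F)\|\lesssim\sup_{a\in\mathfrak g,\,y\in U}|F(t,a,y)|$ for every open $U\subseteq M$. We have $A_t(f)=\operatorname{Op}_t(fJ)$, where $J$ is the square root of the Jacobian of $\theta_t(a,\cdot)$. Note that $J=1$ at $t=0$.

The first identity of Lemma 1.1(c) and an integration by parts give
$$L(\delta_tb)\operatorname{Op}_t(F)=\operatorname{Op}_t(F'),\qquad F'=L(\delta_tb)F-\operatorname{div}_a(F\,b^R_{t,y}).$$
At $t=0$ we have $F'=-b^RF=bF$. By iteration, $t^kDA_t(f)=\operatorname{Op}_t(F)$ for some $F$ with $F(0,\cdot,y)=P_yf$. This proves (a) and, since $P_y$ is continuous in $y$, the first half of (b). The second half follows by taking adjoints.

The same computation gives $\|L(\delta_ta)A_t(g)-A_t(ag)\|=O(t)$, uniformly for $a$ and $g$ in bounded sets. Put $g_s=g(\exp(-sa)\,\cdot)$, so that $\partial_sg_s=ag_s$. The $s$-derivative of $e^{(1-s)L(\delta_ta)}A_t(g_s)$ is then $O(t)$. Hence $e^{L(\delta_ta)}A_t(g)=A_t(g_1)+O(t)$, and integration against $f(a)$ gives (c). ∎

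By (c), $f\mapsto\|A_t(f)\|_{\lim}$ is a $C^*$-seminorm. The **limit set** is the closed set $\Gamma_\infty\subseteq\hat G$ such that
$$\|A_t(f)\|_{\lim}=\|f\|_{\Gamma_\infty}\qquad\text{for all }f\in C_c^\infty(G).$$

### 1.3 Dyadic decomposition

Fix an integer $\rho\ge1$. It bounds the orders and Sobolev exponents under consideration, and will be taken as large as needed. Put $r=4\rho$ and $\nu=(2r(N+1))!$.

Closing a quadratic form gives a self-adjoint operator $\Lambda\ge1$ such that $\mathcal H^\infty$ is a core for $\Lambda^\nu$ and
$$\|\Lambda^\nu u\|^2=\sum_{|\alpha|\le\nu}\|X^\alpha u\|^2 .$$
Let $W^s$ be the associated Hilbert scale, with norm $\|u\|_s=\|\Lambda^su\|$. For $|s|\le\nu$ we have $\mathcal H^\infty\subseteq W^s\subseteq\mathcal H^{-\infty}$. Let $E_l$, $l\ge0$, be the spectral projection of $\Lambda$ on $[2^l,2^{l+1})$. Then $u\in W^s$ exactly when $(\|E_lu\|)_l$ belongs to
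$$\ell^2_s=\{b:\textstyle\sum_l4^{ls}|b_l|^2<\infty\}.$$

We first claim that
$$\|DE_l\|\lesssim2^{ln}\qquad\text{for }D\in\mathcal D^n,\ n\le r(N+1).\tag{1.2}$$
It suffices to treat $D=X^\alpha$ with $|\alpha|=n\ge1$. The operator $Q=D^*D$ is symmetric, so $p\mapsto\|Q^pu\|$ is log-convex for $u\in\mathcal H^\infty$. Up to sign, $Q^{\nu/2n}$ is a word of weight $\nu$. Therefore
$$\|Du\|^2\le\|u\|\,\|Qu\|\le\|u\|^{2-2n/\nu}\|u\|_\nu^{2n/\nu}.$$
This extends to $W^\nu$ by density and gives (1.2). By duality, (1.2) implies that any given element of $\mathcal H^{-\infty}$ lies in $W^{-\rho}$ for all large $\rho$.

Let $\mathcal P$ be the space of polynomials on $\mathfrak g$ of weighted degree at most $rN$, and let $I\subseteq C_c^\infty(G)$ be its annihilator. The space $\mathcal P$ is stable under translations and dilations. So $I$ is an ideal, and it is stable under multiplication by $U(\mathfrak g)$.

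If a compactly supported measure $\mu$ annihilates $\mathcal P$, then
$$\|A_t(\mu)w\|\le C_\mu\sum_{r\le|\alpha|\le rN}t^{|\alpha|}\|X^\alpha w\|\qquad(t>0,\ w\in\mathcal H^\infty).\tag{1.3}$$
Indeed, $\mu$ kills the first $r$ terms of the Taylor series of $e^{L(\delta_ta)}w$, and the remainder has norm at most $\|L(\delta_ta)^rw\|$. In (R), the constant is independent of $\pi$.

Choose a real even $\omega\in C_c^\infty(G)$ such that $1-\omega$ annihilates $\mathcal P$. For $i\in\mathbb Z$, let $\omega_i$ be the image of the measure $\omega\,da$ under $\delta_{2^{-i}}$. The operators $S_j=A_{2^{-j}}(\omega)$ are self-adjoint and uniformly bounded, and $A_{2^{-j}}(\omega_i)=S_{j+i}$.

**Lemma 1.3.** *Let $f\in I$ and $D\in\mathcal D^k$ with $k\le\rho$. There is $j_0$ such that, uniformly in $j\ge j_0$ and $l\ge0$,*

* *(a) $\|S_jE_l\|\lesssim2^{r(j-l)}$ and $\|(1-S_j)DE_l\|\lesssim2^{kl}2^{r(l-j)}$;*
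* *(b) $\|A_{2^{-j}}(f)DE_l\|\lesssim2^{kj}2^{-r|j-l|}$.*

*Moreover,*

* *(c) $D:W^{s+k}\to W^s$ is bounded for $|s|<2\rho$.*

*Proof.* Put $t=2^{-j}$. For any $g\in C_c^\infty(G)$, Proposition 1.2(a) gives $\|\Lambda^\nu D^*A_t(g^*)\|\lesssim t^{-\nu-k}$. Hence
$$\|A_t(g)DE_l\|\lesssim2^{kj}2^{\nu(j-l)}.$$
For $l\ge j$, this proves (b) and the first bound in (a). For $l\le j$, (1.2) and (1.3) give
$$\|A_t(\mu)DE_l\|\lesssim2^{kl}2^{r(l-j)}\qquad\text{for }\mu=f\text{ and }\mu=1-\omega .$$
This proves (b) and the second bound in (a). The remaining cases of (a) follow from (1.2) and the boundedness of $S_j$.

For (c), let $j\ge l\ge0$ be arbitrary and put $i=\lfloor(j+l)/2\rfloor+j_0$. Then
$$\|E_jDE_l\|\le\|E_jS_i\|\,\|DE_l\|+\|(1-S_i)DE_l\|\lesssim2^{kl}2^{-2\rho|j-l|}.$$
Taking adjoints gives the same bound for $j\le l$. Schur's test finishes the proof. ∎

## 2. Regularity

This section contains the core of the argument.

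* Section 2.1 approximately divides a test function by an element of $U(\mathfrak g)$.
* Section 2.2 deduces regularity in both settings.
* Section 2.3 uses setting (R) to pass from smooth vectors to distribution vectors.

### 2.1 A Tauberian lemma

The **depth** of a nontrivial $\pi\in\hat G$ is the largest $d$ with $d\pi(\mathfrak g_d)\ne0$. By Schur's lemma, $\mathfrak g_d$ acts by scalars. We can thus choose $Z\in\mathfrak g_d$ with $d\pi(Z)=\sqrt{-1}$.

Define the self-adjoint measures
$$\mu_i=1-\omega_i\ \ (i>0),\qquad\mu_0=1,\qquad\mu_i=\omega_i\ \ (i<0).$$
For $f\in I$, nontrivial $\pi\in\hat G$ and $w\in C^\infty(\pi)$, we have
$$\|f*\mu_i\|_{\hat G}\le C_f\,2^{-r|i|},\qquad\|\pi(\mu_i)w\|\le C_\pi\,2^{-r|i|}\sum_{|\alpha|\le rN}\|X^\alpha w\|.\tag{2.1}$$
For $i>0$, both bounds follow from (1.3) with $\mu=1-\omega$; for the first, apply it to the vectors $\pi(f^*)u$. For $i<0$, we use
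$$\|X^\alpha\pi(\omega_i)\|\le2^{i|\alpha|}\|\tilde X^\alpha\omega\|_{L^1}.$$
The first bound then follows from (1.3) with $\mu=f$ and $t=1$. The second follows from $\|\pi(\omega_i)\|=\|d\pi(Z)^r\pi(\omega_i)\|$.

**Lemma 2.1.** *Let $\Gamma\subseteq\hat G$ be closed and let $P\in U(\mathfrak g)$. Suppose that $d\pi(P)$ is injective on $C^{-\infty}(\pi)$ for all nontrivial $\pi\in\Gamma$. For every $\varphi\in I$ and $\varepsilon>0$, there is $B\in I$ such that*
$$\|(\varphi-BP)*\mu_i\|_\Gamma\le\varepsilon\,2^{-(r-1)|i|}\qquad\text{for all }i\in\mathbb Z .$$

*Proof.* Let $\mathfrak A$ be the $C^*$-completion of $C_c^\infty(G)$ for $\|\cdot\|_\Gamma$. Let $e_{ij}$ be the matrix units of the algebra $\mathcal K$ of compact operators on $\ell^2\mathbb Z$. For $f\in I$, the series
$$y(f)=\sum_i2^{(r-1)|i|}(f*\mu_i)\otimes e_{0i}$$
converges in $\mathfrak A\otimes\mathcal K$, by (2.1). Let $\mathfrak L$ be the closed span of the elements $(c\otimes e_{j0})\,y(BP)$, where $c\in C_c^\infty(G)$, $j\in\mathbb Z$ and $B\in I$. This is a left ideal.

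Suppose that $y(\varphi)\notin\mathfrak L$. The irreducible representations of $\mathfrak A\otimes\mathcal K$ are the $\pi\otimes\mathrm{id}$ with $\pi\in\Gamma$. By (F3), there are $\pi\in\Gamma$ and $(\zeta_i)\in\ell^2(\mathbb Z,L^2\pi)$ killed by $\mathfrak L$ but not by $y(\varphi)$. Since $\int\varphi=0$, the representation $\pi$ is nontrivial. By (2.1), the series
$$\zeta=\sum_i2^{(r-1)|i|}\pi(\mu_i)\zeta_i$$
defines a distribution vector. It satisfies
$$\pi(\varphi)\zeta\ne0,\qquad\pi(c*B)\,d\pi(P)\zeta=0\quad\text{for all }c\in C_c^\infty(G),\ B\in I.$$
For any $f\in C_c^\infty(G)$ and $p>rN$, the function $B=Z^pf$ belongs to $I$, and $\pi(B)=(\sqrt{-1})^p\pi(f)$. Letting $c$ and $f$ tend to the Dirac mass gives $d\pi(P)\zeta=0$. This contradicts the hypothesis.

So $y(\varphi)\in\mathfrak L$. Multiplying on the left by $1\otimes e_{00}$, we see that $y(\varphi)$ is a limit of finite sums of elements $y((c*B)P)$. Each such sum equals $y(B'P)$ for some $B'\in I$. Hence $\|y(\varphi-B'P)\|\le\varepsilon$ for a suitable $B'$, and this norm dominates that of each matrix entry. ∎

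### 2.2 The regularity theorem

**Theorem 2.2.** *In either setting, let $D\in\mathcal D^k$ with $k\le\rho$. Suppose that $d\pi(P_x)$ is injective on $C^{-\infty}(\pi)$ for all nontrivial $\pi\in\Gamma_\infty$. Then $x$ has an open neighbourhood $U$ such that, for $|s|\le\rho$ and $u\in W^{-\rho}$ compactly supported in $U$,*
$$Du\in W^{s-k}\ \Longrightarrow\ u\in W^s .$$

*Proof.* Put $\kappa(n)=2^{-r|n|/3}$. Since $r/3>\rho$, convolution by $\kappa$ has norm at most some $C_0$ on all the spaces $\ell^2_s$ with $|s|\le\rho$. Put $\varepsilon=1/(4C_0)$. Throughout the proof, $t=2^{-j}$ and $j$ is large.

*Step 1: replacing $E_j$ by an averaging operator.* For $p\ge1$, put $\varphi=\omega_p-\omega_{-p}\in I$, so that $A_t(\varphi)=S_{j+p}-S_{j-p}$. Lemma 1.3(a) gives, with constants independent of $p$,
$$\|E_j(1-A_t(\varphi))\|\lesssim2^{-rp},\qquad\|A_t(\varphi)E_l\|\lesssim2^{rp}2^{-r|j-l|}.$$
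When $l\ne j$, we have $E_jE_l=0$, so both bounds apply to $E_j(1-A_t(\varphi))E_l$. Their geometric mean with exponents $2/3$ and $1/3$ is $2^{-rp/3}\kappa(j-l)$. When $l=j$, the first bound suffices. We can therefore fix $p$ so that
$$\|E_j(1-A_t(\varphi))E_l\|\le\varepsilon\,\kappa(j-l)\qquad\text{for all large }j\text{ and all }l.\tag{2.2}$$

*Step 2: dividing by $D$.* Apply Lemma 2.1 to $\Gamma_\infty$, $P_x$ and $\varphi$, with a tolerance $\varepsilon'$ to be chosen. Put
$$T_t=A_t(\varphi)-t^kA_t(B)D .$$
By Proposition 1.2, $\|T_tA_t(\mu_i)\|_{\lim}\le\varepsilon'2^{-(r-1)|i|}$ for every $i$. In particular $\|T_t\|_{\lim}\le\varepsilon'$.

Given $n\in\mathbb Z$, let $i$ be $n/2$ rounded towards $0$. The operator $1-A_t(\mu_i)$ equals $S_{j+i}$, $0$ or $1-S_{j+i}$ according as $i>0$, $i=0$ or $i<0$. In each case, Lemma 1.3(a) gives
$$\|1_UT_tE_{j+n}\|\le\|1_UT_tA_t(\mu_i)\|+C\,2^{-r|n|/2}\|1_UT_t\|.$$
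Consequently
$$\inf_U\limsup_{j\to\infty}\|1_UT_tE_{j+n}\|\le C_1\varepsilon'\kappa(n),$$
where $C_1$ is independent of $n$, $\varepsilon'$ and $B$. Take $\varepsilon'=\varepsilon/(2C_1)$, which fixes $B$.

Lemma 1.3(b) gives $\|T_tE_{j+n}\|\le C_B2^{-r|n|}$, uniformly in large $j$. This is at most $\varepsilon\kappa(n)$ for all but finitely many $n$. The preceding bound handles those finitely many $n$. So there is $U$ such that
$$\|1_UT_tE_l\|\le\varepsilon\,\kappa(j-l)\qquad\text{for all large }j\text{ and all }l.\tag{2.3}$$

*Step 3: summing over scales.* Let $u$ be as in the statement, with $Du\in W^{s-k}$, and put $b_j=\|E_ju\|$. For large $j$, the function $T_tu$ is supported in $U$, so
$$E_ju=E_j(1-A_t(\varphi))u+E_j1_UT_tu+t^kE_jA_t(B)Du .$$
Expand $u=\sum E_lu$ and $Du=\sum E_lDu$; the resulting series converge by Lemma 1.3(b). That lemma, (2.2) and (2.3) give
$$b_j\le2\varepsilon(\kappa*b)_j+c_j,\qquad c_j=C\,2^{-kj}\sum_l2^{-r|j-l|}\|E_lDu\| .$$
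For the finitely many remaining $j$, put $c_j=b_j$. Then $c\in\ell^2_s$, because $|s-k|<r$.

The operator $K=2\varepsilon\kappa*{}$ preserves positivity, and has norm at most $1/2$ on both $\ell^2_s$ and $\ell^2_{-\rho}$. Iteration gives
$$b\le c+Kc+\dots+K^{n-1}c+K^nb .$$
The last term tends to $0$ in $\ell^2_{-\rho}$. Thus $b\le\sum_nK^nc\in\ell^2_s$, that is, $u\in W^s$. ∎

### 2.3 From smooth vectors to distribution vectors

**Proposition 2.3.** *Let $\Gamma\subseteq\hat G$ be closed and dilation invariant, and let $P\in U(\mathfrak g)$ be homogeneous. If $d\pi(P)$ is injective on $C^\infty(\pi)$ for all nontrivial $\pi\in\Gamma$, then it is injective on $C^{-\infty}(\pi)$ for all such $\pi$.*

*Proof.* We use induction on the depth $d$ of $\pi$, and work in setting (R) for $\pi$. Since $\|A_t(f)\|=\|(\pi\circ\delta_t)(f)\|\le\|f\|_\Gamma$, we have $\Gamma_\infty\subseteq\Gamma$. If $b\in\mathfrak g_e$ with $e\ge d$, then $d\pi(b)$ is a scalar, and
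$$\|A_t(bf)\|=t^e\|d\pi(b)A_t(f)\|\to0 .$$
So $\|bf\|_{\Gamma_\infty}=0$ for all $f$, and every nontrivial element of $\Gamma_\infty$ has depth less than $d$. By induction, the hypothesis of Theorem 2.2 holds for $D=d\pi(P)$. (It is vacuous when $d=1$.)

Let $\zeta\in C^{-\infty}(\pi)$ satisfy $D\zeta=0$. For every large $\rho$ we have $\zeta\in W^{-\rho}$, hence $\zeta\in W^\rho$ by Theorem 2.2. By Lemma 1.3(c), all the $X^\alpha\zeta$ lie in $L^2\pi$. So $\zeta$ is smooth, and therefore zero. ∎

## 3. The Helffer–Nourrigat cone

From now on we work in setting (M).

* Section 3.1 describes the cone in terms of subalgebras of $\mathfrak g$.
* Section 3.2 shows that the cone contains the limit set.
* Section 3.3 models the representations in the cone by functions on $M$.

### 3.1 Limit subalgebras

Let $\mathcal G_x$ be the set of limits $\mathfrak h=\lim\ker\natural_{t_n,y_n}$, where $t_n\to0$ and $y_n\to x$. The limits are taken in the Grassmannian of subspaces of $\mathfrak g$ of codimension $\dim M$.

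**Lemma 3.1.** *Every $\mathfrak h\in\mathcal G_x$ is a subalgebra, and $\mathcal T_x^*=\bigcup_{\mathfrak h\in\mathcal G_x}\mathfrak h^\perp$. The cone is closed, and invariant under dilations and the coadjoint action.*

*Proof.* Put $\mathfrak h_n=\ker\natural_{t_n,y_n}$, and let $b_n,c_n\in\mathfrak h_n$ be bounded. The bracket of two vector fields vanishing at $y_n$ vanishes there. So (1.1) gives $\natural_{t_n,y_n}[b_n,c_n]=O(t_n^{N+1})$. By Lemma 1.1(a), $[b_n,c_n]$ is within $O(t_n)$ of $\mathfrak h_n$. Hence $\mathfrak h$ is a subalgebra.

The forms $\eta\circ\natural_{t_n,y_n}$ are exactly the elements of $\mathfrak h_n^\perp$. The formula for $\mathcal T_x^*$ follows from the compactness of the Grassmannian. Closedness follows by a diagonal argument, and dilation invariance by rescaling $t_n$.

Finally, let $\xi=\lim\eta_n\circ\natural_{t_n,y_n}$ and $a\in\mathfrak g$. Lemma 1.1(a) gives $\eta_n=O(t_n^{-N})$. Transport $(y_n,\eta_n)$ by the diffeomorphism $\theta_{t_n}(a,\cdot)$. By Lemma 1.1(b), the new sequence has limit $\xi\circ e^{\operatorname{ad}a}$. ∎

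By (F1), we may regard $\mathcal T_x^*$ as a closed, dilation invariant subset of $\hat G$.

### 3.2 The limit set lies in the cone

**Theorem 3.2.** $\Gamma_\infty\subseteq\mathcal T_x^*$.

*Proof.* We must show that $\|f\|_{\Gamma_\infty}\le\|f\|_{\mathcal T_x^*}$, and we may assume $f=f^*$. For $\mathfrak h\in\mathcal G_x$ and $H=\exp\mathfrak h$, put
$$f^H(Ha)=\int_Hf(ha)\,dh .$$
Here $dh$ is Lebesgue measure on $\mathfrak h$ for a fixed Euclidean structure on $\mathfrak g$, and $H\backslash G$ carries the quotient measure. We first prove that
$$\|f\|_{\Gamma_\infty}\le\|f^H\|_{L^1(H\backslash G)}\quad\text{for some }\mathfrak h\in\mathcal G_x.\tag{3.1}$$

By Schur's test, the self-adjoint operator $1_UA_t(f)1_U$ has norm at most
$$\sup\{|A_t(f)u(y)|:\ y\in U,\ u\in C^\infty(M),\ |u|\le1\}.$$
Since $J\to1$ as $t\to0$, there are $t_n\to0$, $y_n\to x$ and smooth $u_n$ with $|u_n|\le1$ such that
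$$\|f\|_{\Gamma_\infty}\le\liminf_n\Big|\int fF_n\Big|,\qquad F_n(a)=u_n(\theta_{t_n}(a,y_n)).$$
After passing to a subsequence, $\mathfrak h_n=\ker\natural_{t_n,y_n}$ converges to some $\mathfrak h$, and $F_n$ converges weak-$*$ in $L^\infty(G)$ to some $F$ with $|F|\le1$.

Given $b\in\mathfrak h$, choose $b_n\in\mathfrak h_n$ tending to $b$. By Lemma 1.1(c), the vector fields $(b_n)^R_{t_n,y_n}$ annihilate $F_n$ and converge to $b^R$ in $C^1_{loc}$. So $b^RF=0$ as a distribution. Thus $F$ is left $H$-invariant, and $|\int fF|\le\|f^H\|_{L^1}$. This proves (3.1).

We now apply (3.1) to the convolution power $f^{*p}$. The group $H$ depends on $p$, so we need bounds that are uniform in $H$. Let $K$ be a closed Euclidean ball centred at $0$ containing $\operatorname{supp}f$. We use three estimates.

* We have $\|f^H\|_{L^\infty}\le|\mathfrak h\cap K^2|\sup|f|$ and $\|f^H\|_{L^1}\le\|f\|_{L^1}$. So $\|f^H\|_{L^2}$ is bounded independently of $H$.
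* We have $(g*f)^H=\lambda_H(\bar f)g^H$, because $f=f^*$. Moreover $\|\lambda_H(\bar f)\|=\|\lambda_H(f)\|\le\|f\|_{\mathcal T_x^*}$, by (F2) and Lemma 3.1.
* The function $(f^{*p})^H$ is supported in the image of $K^p$. On that image $(1_{K^{p+1}})^H\ge|\mathfrak h\cap K|$, a positive number independent of $\mathfrak h$. So the image has measure at most $C|K^{p+1}|$, which is $O(p^Q)$ for some $Q$ because $G$ has polynomial growth.

The Cauchy–Schwarz inequality now gives
$$\|f\|_{\Gamma_\infty}^p=\|f^{*p}\|_{\Gamma_\infty}\le C\,p^{Q/2}\,\|f\|_{\mathcal T_x^*}^{p-1}.$$
Take $p$-th roots and let $p\to\infty$. ∎

### 3.3 Test functions

The following lemma is proved in Appendix A.2.

**Lemma 3.3.** *Let $\mathfrak h=\lim\ker\natural_{t_n,y_n}\in\mathcal G_x$, and let $O\subseteq H\backslash G$ be open and relatively compact. For large $n$, there are open embeddings $\beta_n:O\to M$ whose images shrink to $x$. For each $b\in\mathfrak g$, the vector fields $\beta_n^*\natural_{t_n}(b)$ converge in $C^\infty(O)$ to the generator of the right action of $\exp(sb)$.*

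**Proposition 3.4.** *Let $\pi\in\mathcal T_x^*$ and $\zeta\in C^\infty(\pi)$. There are $t_n\to0$ and $w_n\in C^\infty(M)$, with supports shrinking to $x$, such that*
$$\|t_n^kDw_n\|\to\|d\pi(P_x)\zeta\|$$
*for every $k$, every $D\in\mathcal D^k$ and every presentation of $D$.*

*Proof.* Call a function on the set of words *attained* if it has the form
$$\alpha\mapsto\lim_n\langle t_n^{|\alpha|}X^\alpha w_n,w_n\rangle$$
for some $t_n\to0$ and smooth $w_n$ with supports shrinking to $x$. By a diagonal argument, pointwise limits of attained functions are attained. It suffices to show that $\alpha\mapsto\langle d\pi(\tilde X^\alpha)\zeta,\zeta\rangle$ is attained. Indeed, we can then expand $\|t_n^kDw_n\|^2$, using skew-symmetry and the fact that $c_\alpha=c_\alpha(x)+o(1)$ on the supports.

Write $\pi=\pi_\xi$ with $\xi\in\mathfrak h^\perp$ and $\mathfrak h\in\mathcal G_x$. Regard $w\in C_c^\infty(H\backslash G)$ as a half-density and push it forward by $\beta_n$. Lemma 3.3 shows that $\alpha\mapsto\langle d\lambda_H(\tilde X^\alpha)w,w\rangle$ is attained.

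By (F2) and (F4), $\langle\pi(\cdot)\zeta,\zeta\rangle$ is a locally uniform limit of functions $\langle\lambda_H(\cdot)w_i,w_i\rangle$. We may take $w_i\in C_c^\infty(H\backslash G)$. Integration against $f^**(\tilde X^\alpha f)$, for $f\in C_c^\infty(G)$, gives
$$\langle d\lambda_H(\tilde X^\alpha)\lambda_H(f)w_i,\lambda_H(f)w_i\rangle\to\langle d\pi(\tilde X^\alpha)\pi(f)\zeta,\pi(f)\zeta\rangle .$$
The right-hand side is therefore attained. Finally, let $f$ tend to the Dirac mass. ∎

## 4. Proof of the main theorems

* Section 4.1 proves local regularity and identifies $W^s$ with $\tilde H^s(M)$.
* Section 4.2 treats compact manifolds.
* Section 4.3 reduces the general case to the compact one.

### 4.1 Sobolev spaces

If condition (a) holds at $x$, then Lemma 3.1, Proposition 2.3 and Theorem 3.2 show that the hypothesis of Theorem 2.2 holds at $x$.

**Proposition 4.1.** *Suppose that $D\in\mathcal D^k$, with $k\le\rho$, satisfies (a) at every point of an open set $\Omega$. Let $|s|\le\rho$ and $u\in W^{-\rho}$. If $\chi Du\in W^{s-k}$ for all $\chi\in C_c^\infty(\Omega)$, then $\chi u\in W^s$ for all such $\chi$.*

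*Proof.* Suppose the conclusion holds with some $\tau\in[-\rho,s)$ in place of $s$, as it does for $\tau=-\rho$. Put $\tau'=\min(s,\tau+1)$. Let $\chi\in C_c^\infty(\Omega)$ be supported in one of the neighbourhoods given by Theorem 2.2, and let $\chi'\in C_c^\infty(\Omega)$ equal $1$ near $\operatorname{supp}\chi$. The commutator $[D,\chi]$ lies in $\mathcal D^{k-1}$, and vanishes if $k=0$. So Lemma 1.3(c) gives
$$D(\chi u)=\chi Du+[D,\chi]\chi'u\in W^{\tau'-k}.$$
Hence $\chi u\in W^{\tau'}$. A partition of unity extends this to every $\chi\in C_c^\infty(\Omega)$. After finitely many steps we reach $s$. ∎

**Proposition 4.2.** *For $|s|\le\rho/2-q$, we have $W^s=\tilde H^s(M)$ with equivalent norms.*

*Proof.* Let $p\le\rho/2$ be a positive multiple of $q$. Lemma 1.3(c) gives a continuous inclusion $W^p\subseteq\tilde H^p(M)$. For the converse, consider
$$R=\sum_i(X_i^{p/v_i})^*X_i^{p/v_i}\in\mathcal D^{2p}.$$
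A smooth vector in the kernel of its symbol is killed by each $d\pi(\tilde X_i)^{p/v_i}$. By skew-symmetry it is killed by each $d\pi(\tilde X_i)$, so it is invariant. Thus $R$ satisfies (a).

If $u\in\tilde H^p(M)$, then $Ru\in W^{-p}$ by Lemma 1.3(c), and so $u\in W^p$ by Proposition 4.1. The norms are equivalent by the open mapping theorem. The other exponents follow, since the scale $W^s$ is stable under complex interpolation and duality. ∎

Any finite set of exponents is covered by a large enough $\rho$. We therefore write $\|\cdot\|_s$ for the norm of $\tilde H^s(M)$, and obtain three facts for all real exponents.

* Each $D\in\mathcal D^k$ is bounded from $\tilde H^{s+k}(M)$ to $\tilde H^s(M)$.
* One has $\|u\|^2_{(s+s')/2}\lesssim\|u\|_s\|u\|_{s'}$.
* The inclusion $\tilde H^s(M)\subseteq\tilde H^{s'}(M)$ is compact for $s>s'$. Indeed, $W^\nu$ embeds in the classical space $H^1(M)$, so $\Lambda$ has compact resolvent.

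### 4.2 Theorems A and B for compact manifolds

The remaining implications pass through the estimate
$$\|u\|_{s+k}\lesssim\|Du\|_s+\|u\|_{s+k-1}.\tag{4.1}$$

**Proposition 4.3.** *If (4.1) holds for some $s$ and all smooth $u$ supported in some neighbourhood of $x$, then (a) holds at $x$.*

*Proof.* Suppose that $d\pi(P_x)\zeta=0$, where $\pi\in\mathcal T_x^*$ is nontrivial and $\zeta$ is a smooth unit vector. Let $d$ be the depth of $\pi$, and choose $Z\in\mathfrak g_d$ with $d\pi(Z)=\sqrt{-1}$. Take $t_n,w_n$ from Proposition 3.4 and an integer $p\ge2|s|+k+1$. Put
$$u_n=(t_n^dL(Z))^pw_n,\qquad z_n=t_n^kDu_n .$$
By Proposition 3.4, $\|u_n\|_0\to1$ and $\|z_n\|_0\to0$. The same proposition gives $\|w_n\|_\tau=O(t_n^{-\tau})$ when $\tau\ge0$ is a multiple of $q$, hence for all $\tau\ge0$ by interpolation. The continuity of differential operators then gives
$$\|u_n\|_\tau+\|z_n\|_\tau=O(t_n^{-\tau})\qquad\text{for all }\tau\ge-p .$$
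It follows that $\|z_n\|_s^2\lesssim\|z_n\|_0\|z_n\|_{2s}=o(t_n^{-2s})$. So (4.1) gives $\|u_n\|_{s+k}=o(t_n^{-s-k})$. But then
$$\|u_n\|_0^2\lesssim\|u_n\|_{s+k}\|u_n\|_{-s-k}=o(1),$$
a contradiction. ∎

*Proof of Theorem A for compact $M$.* Assume (a). Given $s$ and a distribution $u$, take $\rho$ large and apply Propositions 4.1 and 4.2 with $\Omega=M$. This proves (b) for every $s$.

Assume (b) for a given $s$. The closed graph theorem, applied to the Banach space $\{u\in\tilde H^{s+k-1}:Du\in\tilde H^s\}$, gives (4.1) on $\tilde H^{s+k}$. By Proposition 4.3, estimate (4.1) for any one $s$ implies (a).

It remains to see that (4.1) is equivalent to (c), for each $s$. If (4.1) holds, the map $u\mapsto(Du,u)$ from $\tilde H^{s+k}$ to $\tilde H^s\oplus\tilde H^{s+k-1}$ has a bounded left inverse. Its second component is compact, so (c) holds. Conversely, (c) gives $\|u\|_{s+k}\le C\|Du\|_s+\|Ku\|_{s+k}$ with $K$ compact. Compactness gives $\|Ku\|_{s+k}\le\frac12\|u\|_{s+k}+C'\|u\|_{s+k-1}$, and (4.1) follows. ∎

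*Proof of Theorem B for compact $M$.* The limit in Proposition 3.4 vanishes for any presentation of the zero operator. Applying this to the difference of two presentations of $D$ proves the first assertion.

If (a) holds at $x$, Theorem 2.2 and the closed graph theorem give (4.1), with $s=0$, for all $u$ supported in a compact neighbourhood of $x$. By Proposition 4.3, (a) holds at every interior point of that neighbourhood. ∎

### 4.3 Theorems A and B for arbitrary manifolds

Let $x\in M$. Identify a small chart around $x$ with an open subset of a torus $M'$. Choose neighbourhoods $\Omega\Subset\Omega'$ of $x$ that are relatively compact in the chart. Let $\chi$ be smooth, compactly supported in the chart and equal to $1$ on $\Omega'$. Let $\psi\in C^\infty(M')$ vanish on $\Omega$ and be positive outside $\Omega'$.

The fields $X_i'=\chi X_i$ of weight $v_i$, together with the fields $\psi\partial_j$ of weight $v_1$, satisfy Hörmander's condition on $M'$. The operator $D'=\sum\chi c_\alpha X'^\alpha$ agrees with $D$ on $\Omega$. The additional fields vanish on $\Omega$. At points of $\Omega$, the representations in the new cone are therefore the pullbacks of those in the old cone, and the symbols agree. Theorem B follows.

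The local space $\tilde H^s(M)$ consists of the distributions $u$ such that $\phi u\in\tilde H^s(M')$ for all such models and all $\phi\in C_c^\infty(\Omega)$. This is consistent on overlaps. Indeed, multiplication by a cutoff is bounded between the spaces of two models when $s\ge0$ is a multiple of $q$, hence for all $s$ by interpolation and duality.

Assume (a), and let $Du\in\tilde H^s(M)$. Choose $\phi\in C_c^\infty(\Omega)$ equal to $1$ near $x$. Apply Propositions 4.1 and 4.2 to $D'$ and $\phi u$, on the interior of $\{\phi=1\}$. They show that $u$ is in $\tilde H^{s+k}$ near $x$. This proves (b) for every $s$.

Conversely, assume (b) for some $s$. The closed graph theorem gives (4.1) on $M'$ for all $u$ supported in a fixed compact neighbourhood of $x$ in $\Omega$. By Proposition 4.3, (a) holds at $x$. This completes the proof of Theorem A. ∎

## Appendix A. Proofs of Lemmas 1.1 and 3.3

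### A.1 Proof of Lemma 1.1

(a) Let $(e_i)$ be a homogeneous basis of $\mathfrak g$, with degrees $d_i$. By Hörmander's condition and a partition of unity, there are smooth $1$-forms $\lambda_i$ with $Y=\sum\lambda_i(Y)\natural e_i$ for every tangent vector $Y$. Put $\gamma_{t,y}(Y)=\sum t^{N-d_i}\lambda_i(Y)e_i$.

(b) Let $\Phi^s=\theta_t(sa,\cdot)$ be the flow of $Y=\natural_t(a)$. Since $\partial_s(\Phi^s)^*=(\Phi^s)^*\operatorname{ad}Y$ and $Y$ is divisible by $t$, Taylor's formula gives
$$(\Phi^1)^*\natural_t(c)=\sum_{p\le N}\frac{(\operatorname{ad}Y)^p}{p!}\natural_t(c)+O(t^{N+1}).$$
Now apply (1.1) repeatedly.

(c) The formula for the variation of a flow reads
$$d_a\theta_t(c)=d_y\theta_t\Big(\int_0^1\big((\Phi^s)^*\natural_tc\big)(y)\,ds\Big)=\int_0^1\big((\Phi^{-s})^*\natural_tc\big)(\theta_t(a,y))\,ds .$$
Put $\Psi(a)=\int_0^1e^{s\operatorname{ad}a}\,ds$. By (b) and (a), there are smooth functions $R_\pm$ with values in $\operatorname{End}\mathfrak g$ such that
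$$\int_0^1\big((\Phi^{\pm s})^*\natural_tc\big)(z)\,ds=\natural_{t,z}\big((\Psi(\pm a)+tR_\pm(t,a,z))c\big).$$
As $\Psi(\pm a)$ is unipotent, for bounded $a$ and small $t$ we can define
$$b^R_{t,y}(a)=\big(\Psi(a)+tR_+(t,a,y)\big)^{-1}b,\qquad b^L_{t,y}(a)=\big(\Psi(-a)+tR_-(t,a,\theta_t(a,y))\big)^{-1}b .$$
These satisfy the two required identities. At $t=0$ they are $\Psi(a)^{-1}b$ and $\Psi(-a)^{-1}b$, which are $b^R$ and $b^L$ in exponential coordinates. ∎

### A.2 Proof of Lemma 3.3

The projection $G\to H\backslash G$ has a smooth global section, given by a Malcev basis [CG90, §1.2]. Identify $H\backslash G$ with the image $V\subseteq\mathfrak g$ of this section, and put
$$\beta_n=\theta_{t_n}(\cdot,y_n)|_V,\qquad\mathfrak h_n=\ker\natural_{t_n,y_n}.$$
The images under $\beta_n$ of a compact set shrink to $x$. All assertions below hold on any given compact subset of $V$, for large $n$.

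At $a\in V$, the space $\{c^R(a):c\in\mathfrak h\}$ is tangent to the coset $Ha$, so it is a complement of $T_aV$. The nearby space $\{c^R_{t_n,y_n}(a):c\in\mathfrak h_n\}$ is therefore also a complement. By Lemma 1.1(c), it is killed by $d_a\theta_{t_n}$.

Let $b^{(n)}$ be the projection of $b^L_{t_n,y_n}$ onto $TV$ along this complement. Lemma 1.1(c) gives
$$d\beta_n(b^{(n)})=\natural_{t_n}(b)\circ\beta_n .$$
So $\beta_n$ is a submersion. As $\dim V=\dim M$, it is a local diffeomorphism, and $b^{(n)}=\beta_n^*\natural_{t_n}(b)$. These fields converge in $C^\infty$ to the projection of $b^L$, which is the generator of the right action.

It remains to prove injectivity on $O$. Suppose that, along a subsequence, $\beta_n(z_n)=\beta_n(z_n')$ with $z_n\ne z_n'$ in $O$. We may assume $z_n\to z$ and $z_n'\to z'$. Choose $b$ with $z'=z\cdot\exp b$.

The map $c\mapsto z\cdot\exp c$ is a submersion. Near $b$, it is the $C^1$ limit of the maps sending $c$ to the time one flow of $c^{(n)}$ from $z_n$. Hence there are $b_n\to b$ such that the time one flow of $b_n^{(n)}$ takes $z_n$ to $z_n'$.

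The image under $\beta_n$ of this flow line is an integral curve $\ell$ of $\natural_{t_n}(b_n)$ with $\ell(0)=\ell(1)$. This vector field is $O(t_n)$ in $C^1$. In a fixed chart around $x$, we therefore have $|\ell''|\le\frac12|\ell'|$ for large $n$. Since $\int_0^1\ell'=0$,
$$\sup|\ell'|\le\sup|\ell''|\le\tfrac12\sup|\ell'| .$$
So $\ell$ is constant. As $\beta_n$ is a local diffeomorphism, the flow line in $V$ is constant too. Thus $z_n=z_n'$, a contradiction. ∎
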